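# The Hall algebra of a curve from one commutation relation

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Preliminaries on shuffle algebras
2. The Hall algebra and its Hecke operators
3. Cusp eigenforms and the main theorem
4. The commutation relation and the proof of Theorem 3.5

## 0. Introduction

Fix a smooth projective curve $X$ of genus $g_X$ with field of constants $\mathbb F_q$. Counting extensions of vector bundles on $X$ defines an associative algebra $H$, the Hall algebra of $X$. Its rank $r$ part is the space of finitely supported unramified automorphic functions for $GL_r$.

Kapranov [K1] showed that cusp forms generate $H$, and that they satisfy quadratic relations involving Rankin–Selberg L-functions. Schiffmann and Vasserot [SV] identified the spherical subalgebra of $H$ with a shuffle algebra in the sense of Feigin and Odesskii [FO]. Kapranov, Schiffmann and Vasserot [KSV] then proved that all of $H$ is a shuffle algebra, with variables in the scheme $\Sigma$ of cusp eigenforms. Their theorem is used in [NSS] to obtain presentations by generators and relations.

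The proof in [KSV] decomposes $H$ spectrally, using the Jacquet–Shalika theorem on independence of cuspidal data. It then makes $H$ a rational braided bialgebra, using intertwining operators, Langlands' constant term formula, and the continuation and functional equations of Eisenstein series. A variant sketched there, in the manner of [SV], obtains this structure from Green's theorem for the completed Hall algebra of coherent sheaves and from formulas of [K1].

Our aim is to prove the same theorem, in the same generality, without these tools. Let $\partial_g$ be the adjoint of left multiplication by $g$. For cusp forms $f,g$ of ranks $r,s$ we show that

$$\partial_g(f*u)=(f,g)\,u+q^{rs(1-g_X)}\sum_M|\operatorname{Aut}M|\;(T_Mf)*\partial_{T_Mg}u. \tag{0.1}$$

Here $M$ runs over torsion sheaves, $T_M$ is the Hecke operator, and the sum is finite. The proof counts bundles with two subbundles, averaging over extensions once at their intersection and once at their sum. Iterating (0.1) produces the shuffle product. It follows that $H$ and the shuffle algebra are quotients of the same tensor algebra by the same ideal.

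We quote two results on automorphic forms: multiplicity one, and the rationality and functional equation of Rankin–Selberg L-functions. Both are used in [KSV] before the theorem is stated. Here they serve only to express the answer through rational functions on $\Sigma$, and they play no part in (0.1).

Several of the ideas are known. Detecting relations with a scalar product goes back to Lusztig [Lu], Green [G] and Rosso [Ro], and is also the injectivity argument of [SV, KSV]. Formula (0.1) is a cuspidal form of Green's formula, or of the Heisenberg double relations of [K2]. Sorting pairs of subobjects by intersection and sum is Green's idea. The iteration is the usual Wick argument for deformed commutation relations, as in [BS]. Its outcome is Langlands' scalar product formula for pseudo-Eisenstein series [MW, II.2.1]. What we contribute is a short derivation of (0.1) using only extensions of vector bundles, and the direct passage from it to the theorem.

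Section 1 defines the shuffle algebras. Section 2 proves the facts about cusp forms and Hecke operators that we need. Section 3 introduces $\Sigma$ and states the theorem, which is proved in Section 4.

## 1. Preliminaries on shuffle algebras

Throughout, $k$ is a field of characteristic zero containing $v=\sqrt q$. We put $k_0=\mathbb Q(v)$ and also regard $k_0$ as a subfield of $\mathbb R$.

### 1.1. Two shuffle products

Let $\Sigma$ be a disjoint union of smooth affine curves over $k$. Write $k_{\rm qcom}[\Sigma^n]$ and $k_{\rm qcom}(\Sigma^n)$ for the regular and the rational functions that vanish outside finitely many components.

Let $c,\lambda$ be invertible rational functions on $\Sigma\times\Sigma$. For functions $P,P'$ of $m$ and $n$ variables, put

$$(P\star P')(\chi_1,\dots,\chi_{m+n})=\sum_{I,J}P(\chi_I)P'(\chi_J)\prod_{i\in I,\ j\in J,\ j<i}c(\chi_j,\chi_i), \tag{1.1}$$

$$(P\diamond P')(\chi_1,\dots,\chi_{m+n})=\sum_{I,J}P(\chi_I)P'(\chi_J)\prod_{i\in I,\ j\in J}\lambda(\chi_i,\chi_j). \tag{1.2}$$

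The sums run over $I\sqcup J=\{1,\dots,m+n\}$ with $|I|=m$, and $\chi_I$ lists its variables in increasing order of index. Both products on $\bigoplus_n k_{\rm qcom}(\Sigma^n)$ are associative, since either bracketing of three factors gives the same sum over partitions into three sets.

The subalgebras generated by $k_{\rm qcom}[\Sigma]$ are the *shuffle algebra* $Sh(\Sigma,c)$ for $\star$ and the *symmetric shuffle algebra* $SSh(\Sigma,\lambda)$ for $\diamond$.

**Proposition 1.1.** *If $c(\chi,\chi')=\lambda(\chi,\chi')/\lambda(\chi',\chi)$, then $Sh(\Sigma,c)\simeq SSh(\Sigma,\lambda)^{\rm op}$.*

*Proof.* Put $\widetilde P=P\prod_{i<j}\lambda(\chi_j,\chi_i)$. This is a bijection which fixes functions of one variable. In a summand of $\widetilde{P\star P'}$, each pair $i\in I$, $j\in J$ contributes $\lambda(\chi_j,\chi_i)$, whether $i<j$ or $j<i$. Hence $\widetilde{P\star P'}=\widetilde{P'}\diamond\widetilde P$. ∎

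### 1.2. Expansions

Suppose that each component of $\Sigma$ has the form $S=\operatorname{Spec}k_S[z^{\pm1}]$, with $k_S$ a finite extension of $k$. Then
$$k[S_1\times\dots\times S_n]=K[z_1^{\pm1},\dots,z_n^{\pm1}],$$
where $K=k_{S_1}\otimes\dots\otimes k_{S_n}$ is a finite product of fields. So the ring of rational functions embeds in $K((z_1))\cdots((z_n))$. We call the image of a function its *expansion*. Expansions are multiplied term by term, and each coefficient of a product is a finite sum.

## 2. The Hall algebra and its Hecke operators

### 2.1. The product and its adjoint

For coherent sheaves on $X$ put $\langle E,F\rangle=v^{\dim\operatorname{Hom}(E,F)-\dim\operatorname{Ext}^1(E,F)}$. By Riemann–Roch, the exponent is

$$\operatorname{rk}E\,\deg F-\operatorname{rk}F\,\deg E+(1-g_X)\operatorname{rk}E\,\operatorname{rk}F. \tag{2.1}$$

A *subbundle* is a subsheaf with locally free quotient. We write $\int_V\phi(V)$ for the sum of $\phi(V)/|\operatorname{Aut}V|$ over the isomorphism classes of bundles.

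The Hall algebra $H$ consists of the finitely supported $k$-valued functions on these classes. Its product and its nondegenerate symmetric bilinear form are

$$(f*u)(V)=\sum_{F\subset V}\langle V/F,F\rangle f(F)\,u(V/F),\qquad (f,u)=\int_Vf(V)u(V),$$

where $F$ runs over subbundles. We write $H^r$ for the part of rank $r$, and $H^{r,d}$ for the part of rank $r$ and degree $d$. The algebra and the form are defined over $k_0$, where the form is positive definite. Dualizing bundles reverses exact sequences, and $\langle E,F\rangle=\langle F^\vee,E^\vee\rangle$. Therefore

$$H\simeq H^{\rm op}. \tag{2.2}$$

For $\xi\in\operatorname{Ext}^1(Q,E)$, let $V_\xi$ be the middle term of the extension, and let $\operatorname{Av}_\xi$ denote the average over this finite group. The next lemma is Riedtmann's formula [Ri].

**Lemma 2.1.** *Let $\Psi$ be a finitely supported function on isomorphism classes of pairs $(V,E)$, with $E$ a subbundle of $V$. Then*
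$$\int_V\sum_{E\subset V}\Psi(V,E)=\int_E\int_Q\langle Q,E\rangle^{-2}\operatorname{Av}_\xi\Psi(V_\xi,E).$$

*Proof.* Both sides sum $\Psi(V,E)/|\operatorname{Aut}(V,E)|$ over the classes of pairs. For the right side, extensions with fixed end terms are classified by $\operatorname{Ext}^1(Q,E)$ and have automorphism group $\operatorname{Hom}(Q,E)$. The ratio of the orders of these groups is $\langle Q,E\rangle^{-2}$. ∎

For any function $h$ on bundles and any $g\in H$, define

$$\Delta h(E,Q)=\langle Q,E\rangle^{-1}\operatorname{Av}_\xi h(V_\xi),\qquad (\partial_gh)(Q)=\int_Eg(E)\,\Delta h(E,Q).$$

Lemma 2.1 gives

$$(h,g*w)=(\partial_gh,w),\qquad w\in H. \tag{2.3}$$

If $h\in H$, then $\partial_gh\in H$, because Hom groups are finite. Also $\partial_gh=0$ when $g$ is homogeneous of large enough degree, because the subbundles of a given bundle have degrees bounded above.

### 2.2. Cusp forms

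A function $f$ on bundles of rank $r\ge1$ is *cuspidal* if $\Delta f(E,Q)=0$ whenever $E$ and $Q$ are both nonzero. Let $N\subset H$ be the span of the products of two elements of positive rank. By (2.3), $f$ is cuspidal exactly when it is orthogonal to $N$.

Let $C^{r,d}$ be the space of cuspidal functions on bundles of rank $r$ and degree $d$. Put $C^r=\bigoplus_dC^{r,d}$ and $C=\bigoplus_{r\ge1}C^r$. The following facts are due to Harder and Kapranov; see [K1, 2.2.4 and 3.8.4]. The reduction argument is the one recalled in [KSV, §4.1].

**Proposition 2.2.** *The space $C^{r,d}$ is a finite-dimensional subspace of $H$ on which the form is nondegenerate. The space $C$ generates $H$.*

*Proof.* Let $V$ have rank $r$ and degree $d$. Suppose two consecutive Harder–Narasimhan slopes of $V$ differ by more than $2g_X-2$, and let $E$ be the corresponding step of the filtration. Then
$$\operatorname{Ext}^1(V/E,E)=\operatorname{Hom}(E,V/E\otimes\Omega_X^1)^*=0.$$
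So $1_E*1_{V/E}$ is a nonzero multiple of $1_V$, and $1_V\in N$.

The remaining bundles have bounded slopes. They form a finite set $Y$, since there are finitely many semistable bundles of each rank and degree [HN]. Thus $C^{r,d}$ is the orthogonal of $N\cap k^Y$ in the finite-dimensional space $k^Y$.

These subspaces are defined over $k_0$, where the form is positive definite. So the form is nondegenerate on $C^{r,d}$, and $H^{r,d}=C^{r,d}\oplus(N\cap H^{r,d})$. Generation follows by induction on $r$. ∎

### 2.3. Hecke operators

For a closed point $x$, put $v_x=v^{\deg x}$ and $q_x=v_x^2$, and let $\mathcal O_x$ be the skyscraper sheaf of length one. Let $A$ be the Hall algebra of torsion sheaves, with product $(ab)(M)=\sum_{M'\subset M}a(M')b(M/M')$. It is the restricted tensor product of the algebras $A_x$ of sheaves supported at $x$. Each $A_x$ is commutative and is generated by the elements
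$$b_{x,i}=q_x^{i(i-1)/2}\,1_{\mathcal O_x^{\oplus i}};$$
see [M, II.2].

Write $\ell$ for length and set $Z_x(t)=\sum_Mt^{\ell(M)}1_M\in A_x[[t]]$. Then Tamagawa's identity [T] holds:

$$Z_x(t)^{-1}=\sum_{i\ge0}(-1)^ib_{x,i}t^i. \tag{2.4}$$

Indeed, multiply the right side by $Z_x(t)$ and evaluate at a sheaf $M$ whose socle has length $n$. The result is $t^{\ell(M)}\sum_i(-1)^iq_x^{i(i-1)/2}\binom ni_{q_x}$, which is zero for $n>0$ by the $q$-binomial theorem. In particular, the coefficients of $Z_x(t)$ generate $A_x$.

The algebra $A$ acts on $H^r$, with $1_M$ acting by
$$(T_Mf)(V)=v^{-r\deg M}\sum_{V'\subset V,\ V/V'\simeq M}f(V').$$
This operator raises degrees by $\deg M$. The element $e_{x,i}=v_x^ib_{x,i}$ acts by
$$(e_{x,i}f)(V)=v_x^{-i(r-i)}\sum_{V(-x)\subset V'\subset V,\ \ell(V/V')=i}f(V').$$
It acts by zero for $i>r$, and $e_{x,r}$ is invertible. The adjoint operator sums over the bundles $V$ with $V'\subset V\subset V'(x)$ and $\ell(V/V')=i$. Hence

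$$e_{x,i}^*=e_{x,r-i}\,e_{x,r}^{-1}\quad\text{on }H^r. \tag{2.5}$$

**Lemma 2.3.** *The algebra of operators on $H^r$ generated by $A$ and the $e_{x,r}^{-1}$ is closed under adjoints and preserves $C^r$.*

*Proof.* The first claim follows from (2.5). For the second it is therefore enough to show that $N$ is preserved. Twisting by a line bundle preserves $N$, so it remains to check that
$$Z_x(t)(u*w)=Z_x(t)u*Z_x(t)w,\qquad u\in H^m,\ w\in H^n.$$
The value of the left side at $V$ is a sum over pairs $E'\subset V'$. Let $E$ be the saturation of $E'$ in $V$, and put $Q=V/E$ and $Q'=V'/E'\subset Q$. Set $a=\deg(E/E')$ and $b=\deg(Q/Q')$.

Given $E,E',Q'$, the possible $V'$ correspond to the splittings of an extension of $Q'$ by the torsion sheaf $E/E'$. There are $q^{na}$ of them. By (2.1) their total weight is
$$q^{na}\,v^{-(m+n)(a+b)}\langle Q',E'\rangle=v^{-ma-nb}\langle Q,E\rangle,$$
which is the weight on the right side. ∎

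### 2.4. A local identity

The next statement is a form of the Cauchy identity for Hall–Littlewood polynomials [M, III.4]. We prove it by counting generators, using Satake's description of characters through triangular matrices.

**Proposition 2.4.** *Let $\chi:A_x\to\bar k$ be a character with $\chi(Z_x(t))=\prod_{j=1}^s(1-y_jt)^{-1}$. Then, with $M$ running over the torsion sheaves supported at $x$,*
$$\sum_M|\operatorname{Aut}M|\,\chi(1_M)\,t^{\ell(M)}\,1_M=\prod_{j=1}^s\frac{Z_x(q_xy_jt)}{Z_x(y_jt)}.$$

*Proof.* Let $\mathfrak o$ be the local ring at $x$. A submodule $\Lambda\subset\mathfrak o^s$ of finite colength has the form $\gamma\mathfrak o^s$ with $\gamma$ upper triangular. Let $M_j\subset\mathfrak o^s/\Lambda$ be generated by the first $j$ basis vectors. The $j$-th diagonal entry of $\gamma$ has valuation $a_j=\ell(M_j/M_{j-1})$. Put
$$\rho(\Lambda)=\prod_j(q_x^{j-s}y_j)^{a_j}=\prod_j\frac{y_j^{a_j}}{|M_{j-1}|},\qquad \psi(1_M)=\sum_{\mathfrak o^s/\Lambda\simeq M}\rho(\Lambda).$$

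Since $\rho(\gamma\Lambda')=\rho(\gamma\mathfrak o^s)\rho(\Lambda')$, the linear form $\psi$ is a character of $A_x$. By the Hermite normal form, exactly $\prod_jq_x^{(s-j)a_j}$ submodules have given exponents $a_j$. Thus $\psi(Z_x(t))=\prod_j(1-y_jt)^{-1}$, and so $\psi=\chi$.

Consequently $|\operatorname{Aut}M|\chi(1_M)$ is the sum of $\rho(\ker p)$ over the surjections $p:\mathfrak o^s\to M$. Let $\varphi(M)$ be the number of elements $m\in M$ with $\mathfrak om=M$. A given filtration $0=M_0\subset\dots\subset M_s=M$ arises from
$$\prod_j|M_{j-1}|\,\varphi(M_j/M_{j-1})$$
surjections. The left side of the proposition is therefore $\prod_j\Phi(y_jt)$, where $\Phi(t)=\sum_M\varphi(M)t^{\ell(M)}1_M$.

Finally, each element of $M$ generates exactly one submodule, so $\sum_{M'\subset M}\varphi(M')=|M|$. This says that $\Phi(t)Z_x(t)=Z_x(q_xt)$. ∎

## 3. Cusp eigenforms and the main theorem

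### 3.1. The scheme of cusp eigenforms

Let $R^r\subset\operatorname{End}(C^r)$ be the image of the algebra in Lemma 2.3. It is commutative, graded by degree, and closed under adjoints. Following [KSV], put
$$\Sigma^{(r)}=\operatorname{Spec}R^r,\qquad \Sigma=\coprod_{r\ge1}\Sigma^{(r)}.$$

**Theorem 3.1** (multiplicity one [Sh, Thm. 5.5]). *Let $k=\mathbb C$, and fix $r\ge1$ and a character $\chi$ of $A$. The cuspidal functions $\phi$ on rank $r$ bundles with $T_M\phi=\chi(1_M)\phi$ for all $M$ form a space of dimension at most one.*

**Proposition 3.2.** *Each $\Sigma^{(r)}$ has finitely many components. Each has the form $S=\operatorname{Spec}k_S[z^{\pm1}]$, with $k_S/k$ finite and $z$ homogeneous of positive degree. The corresponding summand $C_S$ of $C^r$ is free over $k[S]$ on one homogeneous generator.*

*Proof.* The assertions are preserved by extension of scalars, so take $k=k_0$. If $a\in R^r$ is nilpotent, then $a^*a$ is nilpotent and self-adjoint. Positivity gives $a^*a=0$ and then $a=0$. So $R^r$ is reduced.

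Fix $x$ and put $e=e_{x,r}$, a unit of positive degree. An element of degree zero in $R^r$ is determined by its action on the $C^{r,d}$ with $0\le d<\deg e$. Hence the degree zero part of $R^r$ is finite-dimensional and reduced, so it is a product of fields $k_S$. Accordingly $R^r=\prod R_S$ and $C^r=\bigoplus C_S$.

A nonzero homogeneous $a\in R_S$ is invertible, since $a^{\deg e}e^{-\deg a}$ is a nonzero element of $k_S$. It follows that $R_S=k_S[z^{\pm1}]$, where $z$ has least positive degree. It also follows that $C_S$ has a homogeneous basis over $R_S$, say of cardinality $m\ge1$.

Choose a homomorphism $\chi:R_S\to\mathbb C$ over $k_0$. The linear maps $l:C^r\to\mathbb C$ with $l(af)=\chi(a)l(f)$ form a complex vector space of dimension $m$. By Proposition 2.2, each is of the form $(\,\cdot\,,\phi)$ for a unique complex cuspidal function $\phi$. This function satisfies $a\phi=\chi(a^*)\phi$ for all $a\in R^r$. Theorem 3.1 gives $m=1$. ∎

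We choose such generators once and for all, and so identify

$$C=k_{\rm qcom}[\Sigma]. \tag{3.1}$$

An operator $a\in R^r$ becomes multiplication by the function $\chi\mapsto\chi(a)$.

### 3.2. The Rankin–Selberg kernel

For $\chi\in\Sigma^{(r)}(\bar k)$, the Satake parameters $\alpha_{x,1},\dots,\alpha_{x,r}$ are the numbers whose elementary symmetric functions are the $\chi(e_{x,i})$. By (2.4),

$$\chi(Z_x(t))=\prod_i(1-v_x^{-1}\alpha_{x,i}t)^{-1}. \tag{3.2}$$

By (2.5), the character $\chi^\vee(a)=\chi(a^*)$ has parameters $\alpha_{x,i}^{-1}$. For $\chi'\in\Sigma^{(s)}(\bar k)$ with parameters $\alpha'_{x,j}$, put
$$\operatorname{LHom}(\chi,\chi';t)=\prod_x\prod_{i,j}\bigl(1-\alpha_{x,i}^{-1}\alpha'_{x,j}t^{\deg x}\bigr)^{-1}.$$
The roots used in [KSV] are $-v_x^{-1}\alpha_{x,i}$. They have the same ratios, so they give the same series.

For a line bundle $L$, the operator $f\mapsto f(\,\cdot\otimes L)$ is a unit of $R^r$. We denote its value at $\chi$ by $\pi_\chi(L)$.

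**Theorem 3.3** ([JPS]; for function fields see [La, Appendice B]). *Let $k=\mathbb C$. The series $\operatorname{LHom}(\chi,\chi';t)$ is rational in $t$, and*
$$\operatorname{LHom}\Bigl(\chi',\chi;\frac1{qt}\Bigr)=\frac{\pi_{\chi'}(\Omega^1_X)^r}{\pi_\chi(\Omega^1_X)^s}\,(qt^2)^{rs(1-g_X)}\operatorname{LHom}(\chi,\chi';t).$$

Changing the sign of $v$ only replaces $t$ by $\pm t$, which does not affect this statement.

On a product $S\times S'$ of components, the coefficient of $t^d$ in $\operatorname{LHom}$ is a regular function of bidegree $(-d,d)$. Setting $t=1$ or $t=q^{-1}$ therefore gives a power series with constant term $1$ in a single monomial $z_2^b/z_1^a$, with $a,b>0$. These series are defined over $k_0$, and rationality of a power series can be tested after a field extension. By Theorem 3.3 they are the expansions of invertible rational functions. So we may define

$$c(\chi,\chi')=q^{rs(1-g_X)}\frac{\operatorname{LHom}(\chi,\chi';1)}{\operatorname{LHom}(\chi,\chi';q^{-1})}. \tag{3.3}$$

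Suppose $X$ has a theta characteristic, that is, a line bundle $\Theta$ with $\Theta^{\otimes2}\simeq\Omega_X^1$. Then we also define
$$\lambda(\chi,\chi')=\frac{\pi_{\chi'}(\Theta)^r}{\pi_\chi(\Theta)^s}\operatorname{LHom}(\chi,\chi';1).$$
Theorem 3.3 at $t=q^{-1}$ gives

$$c(\chi,\chi')=\lambda(\chi,\chi')/\lambda(\chi',\chi). \tag{3.4}$$

For a torsion sheaf $M$, we abbreviate $\kappa_{r,s}(M)=q^{rs(1-g_X)}|\operatorname{Aut}M|$.

**Proposition 3.4.** *The expansion of $c$ on $\Sigma^{(r)}\times\Sigma^{(s)}$ is $\sum_M\kappa_{r,s}(M)\,T_M^*\otimes T_M$.*

*Proof.* Use Proposition 2.4 for $\chi'$, with $y_j=v_x^{-1}\alpha'_{x,j}$, and apply $\chi^\vee$ to both sides. By (3.2),
$$\sum_{M\text{ at }x}|\operatorname{Aut}M|\,\chi(T_M^*)\chi'(T_M)\,t^{\ell(M)}=\prod_{i,j}\frac{1-q_x^{-1}\alpha_{x,i}^{-1}\alpha'_{x,j}t}{1-\alpha_{x,i}^{-1}\alpha'_{x,j}t}.$$
Replace $t$ by $t^{\deg x}$ and multiply over $x$. This gives
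$$\sum_M|\operatorname{Aut}M|\,\chi(T_M^*)\chi'(T_M)\,t^{\deg M}=\frac{\operatorname{LHom}(\chi,\chi';t)}{\operatorname{LHom}(\chi,\chi';t/q)}.$$
The scheme $\Sigma\times\Sigma$ is reduced, so the coefficients of $t^d$ agree as regular functions of bidegree $(-d,d)$. Now set $t=1$. ∎

### 3.3. Statement of the theorem

**Theorem 3.5** ([KSV, §3.4]). *The identification (3.1) extends to an isomorphism of $k$-algebras $H\simeq Sh(\Sigma,c)$. When $X$ admits a theta characteristic, one also has $H\simeq SSh(\Sigma,\lambda)$.*

## 4. The commutation relation and the proof of Theorem 3.5

### 4.1. Counting pairs of subbundles

By (2.3), the following proposition is equivalent to (0.1).

**Proposition 4.1.** *For $f\in C^r$, $g\in C^s$ and $u,w\in H$,*
$$(f*u,\,g*w)=(f,g)(u,w)+\sum_M\kappa_{r,s}(M)\,(\partial_{T_Mg}u,\ \partial_{T_Mf}w).$$

The sum is finite, since $\partial_{T_Mg}u=0$ when $\deg M$ is large.

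*Proof.* The left side is the finite sum

$$\int_V\ \sum_{F,G\subset V}\langle V/F,F\rangle\langle V/G,G\rangle\,f(F)\,g(G)\,u(V/F)\,w(V/G) \tag{4.1}$$

over subbundles $F,G$ of ranks $r,s$.

*Step 1: the intersection.* Apply Lemma 2.1 to $E=F\cap G$. This is a subbundle, being the kernel of $V\to V/F\oplus V/G$. The pairs with intersection $E$ are the preimages of the pairs of subbundles $\bar F,\bar G$ of $\bar V=V/E$ with $\bar F\cap\bar G=0$.

Fix $E,\bar V,\bar F,\bar G$ and let $\xi\in\operatorname{Ext}^1(\bar V,E)$ vary. Since $V/F=\bar V/\bar F$ and $V/G=\bar V/\bar G$, only the factor $f(F)g(G)$ in (4.1) changes. The extension classes of $F$ and $G$ are given by the restriction map
$$\operatorname{Ext}^1(\bar V,E)\longrightarrow\operatorname{Ext}^1(\bar F,E)\oplus\operatorname{Ext}^1(\bar G,E).$$
This map is onto, because $\bar F\oplus\bar G\to\bar V$ is injective and $\operatorname{Ext}^2$ vanishes on a curve. Its fibres have equal size, so the average of $f(F)g(G)$ is the product of the two averages. It is thus a multiple of $\Delta f(E,\bar F)\,\Delta g(E,\bar G)$.

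For $E\ne0$, cuspidality makes this zero unless $\bar F=\bar G=0$, that is, unless $F=G=E$. In that case the Euler factors in (4.1) cancel the one in Lemma 2.1. So the terms with $F\cap G\neq0$ contribute
$$\int_E\int_{\bar V}f(E)g(E)u(\bar V)w(\bar V)=(f,g)(u,w).$$

*Step 2: the sum.* For the terms with $F\cap G=0$, apply Lemma 2.1 to the saturation $W$ of $F\oplus G$ in $V$. Put
$$Q=V/W,\qquad F'=W/G,\qquad G'=W/F,\qquad M=W/(F\oplus G).$$
Here $F'$ and $G'$ are bundles of ranks $r$ and $s$, and $M$ is torsion.

Fix $W,F,G,Q$ and let $\xi\in\operatorname{Ext}^1(Q,W)$ vary. Now only $u(V/F)w(V/G)$ changes. The extension classes of $V/F$ and $V/G$ are given by
$$\operatorname{Ext}^1(Q,W)\longrightarrow\operatorname{Ext}^1(Q,G')\oplus\operatorname{Ext}^1(Q,F').$$
This map is also onto, because $W\to G'\oplus F'$ is injective with cokernel $M$, and $\operatorname{Ext}^1(Q,M)=0$. So the average of $u(V/F)w(V/G)$ is
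$$\langle Q,G'\rangle\langle Q,F'\rangle\,\Delta u(G',Q)\,\Delta w(F',Q).$$

We have $\langle V/F,F\rangle=\langle G',F\rangle\langle Q,F\rangle$, and similarly for $G$. The Euler factors involving $Q$ multiply to $\langle Q,W\rangle^2$, which cancels the factor in Lemma 2.1. By (2.1), the others give
$$\langle G',F\rangle\langle F',G\rangle=q^{rs(1-g_X)}v^{-(r+s)\deg M}.$$
The terms with $F\cap G=0$ therefore contribute

$$q^{rs(1-g_X)}\int_Q\int_W\sum_{F,G}v^{-(r+s)\deg M}f(F)\,g(G)\,\Delta u(G',Q)\,\Delta w(F',Q), \tag{4.2}$$

where $F,G$ run over the subbundles of $W$ that are complementary at the generic point.

*Step 3: gluing.* A triple $(W,F,G)$ in (4.2) determines inclusions $F\subset F'$ and $G\subset G'$, together with an isomorphism of torsion sheaves $\phi:F'/F\to G'/G$. Conversely, such data determine
$$W=\{(a,b)\in F'\oplus G' : \phi(a\bmod F)=b\bmod G\}.$$
These constructions are inverse equivalences of groupoids; this is Goursat's lemma. We may thus replace $\int_W\sum_{F,G}$ by $\int_{F'}\int_{G'}\sum_{F,G,\phi}$.

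When both quotients are isomorphic to $M$, there are $|\operatorname{Aut}M|$ choices of $\phi$. The sums over $F$ and $G$, with the power of $v$, are the Hecke operators. So (4.2) equals
$$\sum_M\kappa_{r,s}(M)\int_Q\int_{F'}\int_{G'}(T_Mf)(F')\,(T_Mg)(G')\,\Delta u(G',Q)\,\Delta w(F',Q).$$
By the definition of $\partial$, this is the sum in the statement. ∎

### 4.2. Scalar products of monomials

Under (3.1), each term in the expansion of a rational function on $S_1\times\dots\times S_n$ lies in $C_{S_1}\otimes\dots\otimes C_{S_n}$. Distinct monomials have distinct multidegrees. Expansion is therefore an embedding
$$k_{\rm qcom}(\Sigma^n)\hookrightarrow\prod_{(r_i,d_i)}C^{r_1,d_1}\otimes\dots\otimes C^{r_n,d_n}.$$
By Proposition 2.2, the scalar product identifies the target with the dual of $C^{\otimes n}$.

We obtain a pairing $(P,g_1\otimes\dots\otimes g_n)$, which vanishes for all $g_1,\dots,g_n$ only if $P=0$. Multiplying $P$ by $\chi_i(a)$ is adjoint to applying $a^*$ to $g_i$. We declare the pairing to be zero when the number of variables of $P$ is not $n$.

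**Proposition 4.2.** *For $f_1,\dots,f_m,g_1,\dots,g_n\in C$,*
$$(f_1*\dots*f_m,\ g_1*\dots*g_n)=(f_1\star\dots\star f_m,\ g_1\otimes\dots\otimes g_n).$$

*Proof.* We use induction on $m$, the case $m=0$ being clear. We may assume that $f=f_1\in C^r$ and $g_i\in C^{s_i}$. Put $u=f_2*\dots*f_m$ and $P=f_2\star\dots\star f_m$.

By (2.3), the left side is $(\partial_{g_n}\cdots\partial_{g_1}(f*u),1)$. Apply (0.1) to $\partial_{g_1},\partial_{g_2},\dots$ in turn, which Lemma 2.3 allows. Each operator either pairs with the first factor or moves past it. If all of them move past, the result has positive rank and is orthogonal to $1$. The terms in which $\partial_{g_j}$ pairs with the first factor add up to

$$\sum_{M_1,\dots,M_{j-1}}\Bigl(\prod_{i<j}\kappa_{r,s_i}(M_i)\Bigr)\,(T_{M_1}\cdots T_{M_{j-1}}f,\ g_j)\ \bigl(u,\ T_{M_1}g_1*\dots*T_{M_{j-1}}g_{j-1}*g_{j+1}*\dots*g_n\bigr).$$

By induction, in the last factor we may replace $u$ by $P$ and $*$ by $\otimes$. In particular, everything vanishes if $m\ne n$.

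If $m=n$, move each $T_{M_i}$ off $g_i$ by adjunction. The displayed sum becomes the pairing of $g_1\otimes\dots\otimes g_n$ with
$$f(\chi_j)\,P(\chi_1,\dots,\widehat{\chi_j},\dots,\chi_n)\prod_{i<j}\Bigl(\sum_M\kappa_{r,s_i}(M)\,\chi_i(T_M^*)\,\chi_j(T_M)\Bigr),$$
where $P$ stands for its expansion. By Proposition 3.4, the $i$-th bracket is the expansion of $c(\chi_i,\chi_j)$. So this is the summand $I=\{j\}$ of $f\star P$ in (1.1). Summing over $j$ completes the induction. ∎

### 4.3. End of the proof

Let $\mathbb T$ be the tensor algebra of $C$. Consider the algebra homomorphisms
$$\mu:\mathbb T\to H,\qquad \sigma:\mathbb T\to Sh(\Sigma,c)$$
which are the identity on $C$. The first is onto by Proposition 2.2, and the second by definition. Proposition 4.2 says that $(\mu(a),\mu(b))=(\sigma(a),b)$ for all $a,b\in\mathbb T$. Since the form on $H$ is nondegenerate,
$$\mu(a)=0\iff(\mu(a),\mu(b))=0\ \text{ for all }b\iff(\sigma(a),b)=0\ \text{ for all }b\iff\sigma(a)=0.$$
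Thus $\mu$ and $\sigma$ have the same kernel, and $H\simeq Sh(\Sigma,c)$.

If $X$ has a theta characteristic, then (3.4) and Proposition 1.1 give $H^{\rm op}\simeq SSh(\Sigma,\lambda)$. Together with (2.2), this proves Theorem 3.5. ∎

**Remark 4.3.** The case $m\neq n$ of Proposition 4.2 shows that $H$ is the orthogonal direct sum of the spaces $\mu(C^{\otimes n})$. In [KSV] this grading is obtained beforehand from the spectral decomposition, and is needed to define the isomorphism.
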